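\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{questions}{Questions}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ac}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{On the Myhill property for algebraic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov asked whether pre-injective algebraic cellular automata over amenable groups are surjective. We give a positive answer over $\Z$, and over all locally virtually cyclic groups, when the alphabet is any smooth irreducible variety over an uncountable algebraically closed field of characteristic $0$. The alphabet need not be complete, so the result covers polynomial cellular automata with alphabet $\C^d$. The main step is to show that pre-injectivity survives reduction to finite fields.
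\end{abstract}
\maketitle

\section{Introduction}

This paper proves the Myhill implication of the Garden of Eden theorem for one-dimensional cellular automata whose alphabets are smooth irreducible varieties in characteristic $0$.

We begin with the definitions. Let $G$ be a group and $X$ a set. A map $\tau\colon X^G\to X^G$ is a \emph{cellular automaton} with \emph{alphabet} $X$ if there are a finite \emph{memory set} $M\subset G$ and a \emph{local defining map} $\mu\colon X^M\to X$ such that
\[
\tau(x)(g)=\mu\big((x(gh))_{h\in M}\big)\quad\text{for all }x\in X^G,\ g\in G.
\]
It is \emph{pre-injective} if two distinct configurations that agree outside a finite set never have the same image. By a \emph{variety} over an algebraically closed field $K$ we mean a reduced separated $K$-scheme of finite type, identified with its set of $K$-points. When $X$ is a variety and $\mu$ is a morphism, $\tau$ is called \emph{algebraic}.

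For finite alphabets, pre-injectivity is equivalent to surjectivity. This is the Garden of Eden theorem, due to Moore and Myhill \cite{moore,myhill} for $G=\Z^d$ and extended to amenable groups in \cite{cms}. Gromov \cite[Question 8.J]{gromov} asked whether Myhill's implication, from pre-injectivity to surjectivity, holds in the algebraic category. Over amenable groups, it holds for linear cellular automata \cite{linear}. It also holds when $X$ is irreducible and complete, by a theorem of Ceccherini-Silberstein, Coornaert and Phung \cite{ccp}, and when $X$ is an algebraic group and $\mu$ is a homomorphism, by results of Phung \cite{phung1,phung2}.

In all these cases the maps induced by $\tau$ on finite windows have closed images, so that surjectivity follows from dominance. This is no longer true for general alphabets. To our knowledge, the question was open even for polynomial maps $\mu$ with $X=\C^d$ and $G=\Z$. Our main result is the following.

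\begin{theorem}\label{t:main}
Let $G$ be a group whose finitely generated subgroups are virtually cyclic (e.g., $G=\Z$), $K$ an uncountable algebraically closed field of characteristic $0$, and $X$ a smooth irreducible variety over $K$. Then every pre-injective algebraic cellular automaton $\tau\colon X^G\to X^G$ is surjective.
\end{theorem}

Neither irreducibility nor the hypothesis on the characteristic can be omitted (Examples \ref{ex:red} and \ref{ex:p}). We do not treat singular alphabets or other amenable groups.

As for the Ax--Grothendieck theorem \cite{ax}, the proof goes through finite fields. However, pre-injectivity is the conjunction of infinitely many injectivity statements, each of which could exclude new primes. Most of our work consists in showing that this does not happen.

\begin{theorem}\label{t:reduction}
Let $X$ be a smooth irreducible complex variety and $\tau\colon X^\Z\to X^\Z$ a pre-injective algebraic cellular automaton. Then $X$ and $\tau$ have a model over a finitely generated subring $R\subset\C$ such that, for every homomorphism from $R$ to a finite field $\F_q$, the induced cellular automaton with alphabet $X(\F_q)$ is pre-injective.
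\end{theorem}

This also gives an algebraic form of Hedlund's balance theorem.

\begin{corollary}\label{c:balance}
In the situation of Theorem \ref{t:reduction}, suppose that $\{0,\dots,r\}$ is a memory set, with $r\ge1$. Then each induced morphism $X^{n+r}\to X^n$ is smooth and surjective. Its fibres are irreducible and have the same Hodge--Deligne polynomial as $X^r$.
\end{corollary}

Section \ref{s:back} contains background material. In Section \ref{s:ca} we show that pre-injectivity forces the window maps to be smooth. Section \ref{s:paths} replaces $\tau$ by families of generically finite correspondences on an auxiliary variety $Y$. Section \ref{s:fields} decomposes $Y$ into a tower of invariant fibrations of three kinds. In Section \ref{s:boundary} we use this tower to choose boundary conditions that make the window maps \'etale. Theorem \ref{t:reduction} is proved in Section \ref{s:reduction} by a $p$-adic lifting argument, and the other two results are deduced in Section \ref{s:myhill}.

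\section{Background material}\label{s:back}

\subsection{Independence and fields of definition}
We use Weil's language of generic points (see \cite{lang}). Let $k_0\subset\C$ be a countable algebraically closed field. Complex points of $k_0$-varieties are viewed as tuples of complex numbers. Tuples may be infinite, but they always have finite transcendence degree over $k_0$.

We write $\ac a$ for the algebraic closure of $k_0(a)$ in $\C$, and $\dim(a/b)$ for the transcendence degree of $\ac{a,b}$ over $\ac b$. The independence relation $a\perp_c b$ means that $\dim(a/b,c)=\dim(a/c)$. Unless another field is named, genericity, independence and dimension refer to $k_0$. \emph{Automorphisms} are those of $\C$ over $k_0$, and \emph{conjugates} are images under automorphisms.

Let $\Cb(a/b)$ be the algebraic closure of the smallest field containing $k_0$ over which the locus of $a$ over $\ac b$ is defined. For $c\subset\ac b$, one has $a\perp_c b$ if and only if $\Cb(a/b)\subset\ac c$, and then $\Cb(a/b)=\Cb(a/c)$. In particular $\ac a\cap\ac b\subset\Cb(a/b)$, and
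\begin{equation}\label{e:cb}
h\subset\ac{w,b}\quad\Longrightarrow\quad h\subset\ac{w,\Cb(h,w/b)}.
\end{equation}

\begin{lemma}\label{l:inter}
If $w\perp(a,b)$ and $c=\ac a\cap\ac b$, then $\ac{a,w}\cap\ac{b,w}=\ac{c,w}$ and $\ac a\cap\ac{b,w}=c$.
\end{lemma}

\begin{proof}
If $h\in\ac{a,w}\cap\ac{b,w}$, then $(h,w)\perp_a b$ and $(h,w)\perp_b a$. Hence $\Cb(h,w/a,b)\subset c$, and \eqref{e:cb} applies. The second equality follows from $a\perp_b w$.
\end{proof}

In characteristic $0$, an extension $N/N_0$ is \emph{regular} when $N_0$ is algebraically closed in $N$. Then $N$ is linearly disjoint over $N_0$ from every extension $N'$ with $N\perp_{N_0}N'$. In particular, an embedding of $N$ and an embedding of $\ac{N_0}$ that agree on $N_0$ and fix $k_0$ extend to a common automorphism.

\subsection{Projective sequences}
We shall pass from finite windows to configurations by the following result of Ceccherini-Silberstein and Coornaert.

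\begin{theorem}[{\cite[Theorem 4.3]{aca}}]\label{t:limit}
Over an uncountable algebraically closed field, a projective sequence of nonempty affine algebraic sets and regular maps has a nonempty projective limit.
\end{theorem}

\subsection{Periodic points of $p$-adic maps}
Let $\OO$ be the ring of Witt vectors of a finite field of odd characteristic $p$, and $\OO\{x\}$ the ring of restricted power series in $x=(x_1,\dots,x_r)$. The next lemma is standard (cf.\ \cite{poonen}).

\begin{lemma}\label{l:padic}
If $\lambda\in\OO\{x\}^r$ and $\lambda\equiv x \pmod p$, then every periodic point of $\lambda$ in $\OO^r$ is fixed.
\end{lemma}

\begin{proof}
The operator $\Delta h=h\circ\lambda-h$ maps $\OO\{x\}$ into $p\OO\{x\}$, and
\[
\lambda^N(\theta)-\theta=\sum_{i=1}^N\binom Ni(\Delta^ix)(\theta).
\]
Suppose that $\lambda(\theta)-\theta$ has finite valuation $a$. The first term has valuation $v(N)+a$. For $i\ge2$, the $i$th term has valuation at least $v(N)-v(i)+a+i-1>v(N)+a$. So the sum is nonzero.
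\end{proof}

\section{Cellular automata}\label{s:ca}

\subsection{Words and labels}
From here to the end of Section \ref{s:reduction}, $X$ and $\tau$ are as in Theorem \ref{t:reduction}. After composing with a shift and replacing $X$ by a power, we may assume that $\tau(x)(i)=\mu(x(i),x(i+1))$. Put $d=\dim X$. The \emph{label} of a \emph{word} $(x_0,\dots,x_n)$ is its image under
\[
\tau_n\colon X^{n+1}\to X^n,\qquad \tau_n(x_0,\dots,x_n)=(\mu(x_{i-1},x_i))_{1\le i\le n}.
\]
Pre-injectivity means that a word is determined by its label and its first and last letters.

\subsection{Smoothness}
The following lemma is a consequence of the characterization of smooth hypersurfaces by their Bernstein polynomial \cite{bm}. We give a direct proof.

\begin{lemma}\label{l:weyl}
Let $f$ be a regular function and $D$ an algebraic differential operator near a point $z$ of a smooth complex variety. If $f(z)=0$ and $Df-fD=1$, then $df(z)\ne0$.
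\end{lemma}

\begin{proof}
Suppose that $df(z)=0$. Write $D$ as a polynomial in vector fields with regular coefficients, and specialize all the data to a finite field of characteristic $p$. We obtain a regular local ring $(\Lambda,\mathfrak m)$, of dimension $N$ say, with $0\ne f\in\mathfrak m^2$.

The operator $D$ acts on $Q=\Lambda/\mathfrak m^{[p]}$, which has length $p^N$ and is killed by $f^p$. If $0<i<p$ and $f^iv\in f^{i+1}Q$, then applying $D$ gives $f^{i-1}v\in f^iQ$. Hence the $p$ modules $f^iQ/f^{i+1}Q$ are isomorphic, and $Q/fQ$ has length $p^{N-1}$. By Kunz's theorem \cite{kunz}, a local ring of dimension $N-1$ in which $\mathfrak m^{[p]}$ has colength $p^{N-1}$ is regular. So $\Lambda/f\Lambda$ is regular, a contradiction.
\end{proof}

In the next proof, local cohomology bounds the number of functions needed to separate points, as in the work of Dufresne and Jeffries \cite{dj}.

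\begin{proposition}\label{p:smooth}
Each $\tau_n$ is smooth of relative dimension $d$.
\end{proposition}

\begin{proof}
Put $V=X^{n+1}$ and $N=\dim V$, and let $z\in V$. Juxtapose $j$ words of $V$. They are determined by their labels, the $j-1$ labels of the junctions, and the two extreme letters. Thus $(\tau_n)^{\times j}$ becomes injective after adding a morphism $V^j\to X^{j+1}$. Letting $j\to\infty$, we see that the fibres of $\tau_n$ have dimension at most $d$.

Let $f_1,\dots,f_{nd}$ be the components of $\tau_n$ in local coordinates centred at $\tau_n(z)$. By this dimension bound, the functions $f_i(x)-f_i(x')$ form a regular sequence defining $P=V\times_{X^n}V$ near $(z,z)$. Let $\Delta\subset P$ be the diagonal. Near $(z,z)^j$, the subset $\Delta^j$ of $P^j$ is the zero set of $(j+1)d$ functions. Hence $\mathcal H^i_{\Delta^j}(\mathcal O_{P^j})$ vanishes there for $i>(j+1)d$. By the K\"unneth formula with $j>d$, the stalk of $\mathcal H^{d+1}_\Delta(\mathcal O_P)$ at $(z,z)$ is zero.

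The sheaves $\mathcal H^i_\Delta(\mathcal O_{V\times V})$ vanish for $i\ne N$. For $i=N$, residues identify this sheaf locally with the $\mathcal O_V$-bimodule $\mathcal D$ of differential operators. The Koszul resolution of $\mathcal O_P$ therefore identifies $\mathcal H^{d+1}_\Delta(\mathcal O_P)$ with the first Koszul cohomology of the commuting endomorphisms $D\mapsto Df_i-f_iD$ of $\mathcal D$. So the cocycle $(1,0,\dots,0)$ is a coboundary at $z$, and Lemma \ref{l:weyl} gives $df_1(z)\ne0$. This holds after any linear change of the $f_i$. Hence the $df_i(z)$ are linearly independent.
\end{proof}

\section{Paths}\label{s:paths}

\subsection{The varieties of paths}
We cut words at places where the ambiguity in both directions is maximal. This construction and that of Lemma \ref{l:finite} are analogues of Welch's maximal compatible extensions for finite alphabets \cite[Section 14]{hedlund}.

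Consider all irreducible components of all fibres of the maps $\tau_n$. Let $e^+$ be the largest generic fibre dimension of the first-letter map on such a component, and let $C^+$ attain it. Define $e^-$ and $C^-$ similarly with the last letter.

Take $(x^-,x^+)\in C^-\times C^+$ generic over a countable algebraically closed field of definition of $X,\mu,C^\pm$. Regard it as one word, of length $\kappa$ and label $u$. Let $k_0$ be the algebraic closure of the field obtained by adjoining $u$. Only the label of the junction is new. It follows that the locus $C$ of $(x^-,x^+)$ over $k_0$ has dimension $d$ and is a component of $\tau_{\kappa-1}^{-1}(u)$. The label of the junction depends only on $x^-$ and on the first letter $x_0$ of $x^+$. Hence, over $k_0$,
\[
x^-\perp_{x_0}x^+,\qquad \dim(x^\pm/x_0)\ge e^\pm .
\]

Choose a finite extension $k_0(y)$ of $k_0(x_0)$ over which both fields $k_0(y,x^\pm)$ are regular. Let $Y$, $A$, $B$ be the loci of $y$, $(y,x^+)$, $(x^-,y)$, and put $m=\dim Y$. Passing to dense open subsets, we may assume that $Y$ is smooth, that $Y\to X$ is unramified, and that $A\to Y$ and $B\to Y$ are smooth and surjective with irreducible fibres. The natural map $B\times_YA\to C$ is then \'etale.

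For $n>\kappa$, the points $\xi=(a,x,b)$ of
\[
E_n=A\times X^{n-\kappa}\times B
\]
are called \emph{paths}. The \emph{start} $s(\xi)$ and the \emph{end} $t(\xi)$ are the images of $a$ and $b$ in $Y$. The \emph{label} $\ell(\xi)\in X^{n-\kappa+1}$ is that of the word formed by the last letter of $a$, the word $x$, and the first letter of $b$. We write $s,t,\ell$ when $\xi$ is understood.

If $\eta=(a',x',b')\in E_{n'}$ and $s(\eta)=t(\xi)$, we define $\xi\eta\in E_{n+n'}$ by inserting the image of $(b,a')$ in $C$ between $(a,x)$ and $(x',b')$. Its label is $(\ell(\xi),u,\ell(\eta))$. The point $t(\xi)$ is interalgebraic with a letter of $\xi\eta$ whose position depends only on $n$.

\begin{proposition}\label{p:paths}
The following hold.
\begin{enumerate}[\rm(i)]
\item The map $(s,\ell,t)$ is injective on $E_n$.
\item The map $(s,t)$ is smooth and surjective with irreducible fibres, and $\ell$ is smooth of relative dimension $m$.
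\item $\ker d\ell(\xi\eta)$ is the fibre product of $\ker d\ell(\xi)$ and $\ker d\ell(\eta)$ over $T_{t(\xi)}Y$.
\item If $\xi\in E_n$ is generic, then
\begin{equation}\label{e:free}
s\perp\ell,\qquad t\perp\ell,\qquad \ac\xi=\ac{s,\ell}=\ac{t,\ell}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply pre-injectivity to the word formed by the letters of $\xi$ followed by the image of $t$ in $X$. The label map $C\times X^{n-\kappa}\times C\to X^{n-\kappa+1}$ is smooth by Proposition \ref{p:smooth}. Since $B\times_YA\to C$ is \'etale, (ii) and (iii) follow.

For (iv), extend $\xi$ by generic points $b_0\in B$ above $s$ and $a_1\in A$ above $t$. The resulting word is generic in $C\times X^{n-\kappa}\times C$. So it is generic over $\ac\ell$ in a component of the fibre of its label. The definition of $e^+$ gives
\[
e^+\ge\dim(\xi,a_1/b_0,\ell)\ge\dim(\xi/s,\ell)+e^+.
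\]
Thus $\xi\subset\ac{s,\ell}$, and likewise $\xi\subset\ac{t,\ell}$. The independence statements follow from (ii) by counting dimensions.
\end{proof}

These properties are symmetric in $s$ and $t$. Each \emph{forward} notion or statement below therefore has a \emph{backward} counterpart.

A path is \emph{admissible} if each of $s$ and $t$ is generic in $Y$. It is \emph{free} if it is a product $\eta_1\cdots\eta_j$ of generic paths such that $s(\eta_1),\ell(\eta_1),\dots,\ell(\eta_j)$ are independent. Free paths satisfy \eqref{e:free}. Each free path has a conjugate with any prescribed generic start (or end) and with label independent of any given tuple.

\subsection{Invariant fields}
Put $F=k_0(Y)$. A subfield $k$ with $k_0\subset k\subset F$ is \emph{closed} if it is algebraically closed in $F$. For generic $y\in Y$, let $y_k$ be the tuple $(h(y))_{h\in k}$. The map $k\mapsto\ac{y_k}$ identifies the closed subfields with the algebraically closed fields between $k_0$ and $\ac y$ that are stable under all automorphisms fixing $y$. For an admissible path we put
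\[
\ell_k=(s_k,\ell,t_k).
\]

A closed subfield $k$ is \emph{invariant} if $\ac{s_k,\ell}=\ac{t_k,\ell}$ for all generic paths, and hence for all free paths. Both $k_0$ and $F$ are invariant. By Lemma \ref{l:inter}, so is the intersection of two invariant fields. The regularity of $F/k$ gives the following.

\begin{lemma}\label{l:transport}
Let $k$ be invariant, $\xi$ a free path, and $y$ a generic point with $y_k=s_k$ and $y\perp\ell$. Then some conjugate of $\xi$ over $\ac{\ell_k}$ starts at $y$. \qed
\end{lemma}

\section{Towers of invariant fields}\label{s:fields}

Let $k\subset k'$ be invariant fields. We say that the extension $k'/k$ is
\begin{itemize}
\item \emph{forward finite} if $t_{k'}\subset\ac{s_{k'},\ell_k}$ for every admissible path;
\item \emph{forward rigid} if free paths with the same $\ell_k$ and $s_{k'}$ have the same field $\ac{t_{k'}}$;
\item \emph{neutral} if, for a transcendence basis $\varphi$ of $k'/k$ and every generic path, the Jacobian matrix $\partial\varphi(t)/\partial\varphi(s)$, computed over $\ac{\ell_k}$, has entries in $\ac{s,t}$;
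\item \emph{projective} if there is a point $\iota\in\mathbb P^N(k')$, with $k'$ algebraic over $k(\iota)$, such that every generic path satisfies $\iota(s)=P\iota(t)$, where $P$ is an invertible matrix over $\ac{\ell_k}$ depending only on $\ell_k$.
\end{itemize}
By Lemma \ref{l:transport}, it suffices to check rigidity for paths with the same start. This section is devoted to the following result.

\begin{theorem}\label{t:tower}
There are invariant fields $k_0\subsetneq k_1\subsetneq\dots\subsetneq k_h=F$ such that each extension $k_i/k_{i-1}$ is of one of the following types:
\begin{enumerate}[\rm(a)]
\item forward rigid, and either forward finite or neutral;
\item backward rigid, and either backward finite or neutral;
\item projective.
\end{enumerate}
\end{theorem}

Fix an invariant field $k\ne F$. A pair $(y,y')$ is \emph{reachable} if $y$ and $y'$ are the ends of two admissible paths with the same $s$ and $\ell_k$.

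\subsection{Finite extensions}

\begin{lemma}\label{l:finite}
There is an invariant field $k^\flat\supset k$ such that
\begin{enumerate}[\rm(i)]
\item $k'/k$ is forward finite for every invariant $k'$ with $k\subset k'\subset k^\flat$;
\item some reachable pair satisfies $\ac y\cap\ac{y'}\subset\ac{y_{k^\flat}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be the maximum of $\dim(t/s,\ell_k)$ over all admissible paths. If a path with end $y$ attains it, we call $\rho=(s,\ell_k)$ a \emph{source} of $y$.

\smallskip\noindent\emph{Claim.} Let $j,j'\supset k$ be closed subfields with $\ac{s_j,\ell}=\ac{t_{j'},\ell}$ for generic paths in $E_n$. Suppose that $y_j\subset\ac\rho$ for some source $\rho$ of a point $y$. Then $t_{j'}\subset\ac{s_j,\ell_k}$ for every admissible $\eta\in E_n$.
\smallskip

Take transcendence bases $\psi,\varphi,\varphi'$ of $k,j,j'$. On the open subset of $E_n$ where they are defined, consider
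\[
\Phi=(\varphi\circ s,\ell,\psi\circ t),\qquad\Psi=(\Phi,\varphi'\circ t).
\]
The generic fibre of $\Psi$ has dimension $r=m-\dim j$, so all components of all its fibres have dimension at least $r$. It is enough to show that the fibre of $\Phi$ has dimension at most $r$ at $\eta$. Indeed, $\Psi$ is then constant on each component of this fibre through $\eta$, whence $\Psi(\eta)\subset\ac{\Phi(\eta)}$.

After conjugating $\rho$, we may assume that $y=s(\eta)$. The locus $S$ of $y$ over $\ac\rho$ has dimension $e$ and lies in the $r$-dimensional fibre of $\varphi$ through $y$. Both are smooth at $y$, so $S$ is locally cut out in that fibre by $r-e$ equations. Hence it suffices to show that each component through $\eta$ of
\[
\{\eta'\colon\Phi(\eta')=\Phi(\eta),\ s(\eta')\in S\}
\]
has dimension at most $e$. Let $\eta'$ be generic in such a component over $\ac{\rho,\Phi(\eta)}$. As $\eta'$ specializes to $\eta$, it is admissible and $s(\eta')$ is generic in $S$ over $\ac\rho$. So there is an admissible path $\xi$ with end $s(\eta')$ and $(s,\ell_k)(\xi)=\rho$. Then $(s,\ell_k)(\xi\eta')\subset\ac{\rho,\Phi(\eta)}$. Proposition \ref{p:paths}(i) and the definition of $e$ give $\dim(\eta'/\rho,\Phi(\eta))\le e$. This proves the claim.

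Call a source $\rho$ of $y$ \emph{minimal} if $J=\ac y\cap\ac\rho$ has the least possible dimension. Extend a path giving such a source by a generic $\eta\in E_n$ with end $z$ and label $\ell\perp(y,\rho)$. By \eqref{e:free} and the invariance of $k$, we get a source $\rho'$ of $z$ with $\ac{\rho'}=\ac{\rho,\ell}$. By Lemma \ref{l:inter}, the field $J'=\ac z\cap\ac{\rho'}$ lies in $\ac{J,\ell}$. Since $J'\perp\ell$, we have $\dim J'\le\dim J$. Hence $\rho'$ is minimal and
\begin{equation}\label{e:J}
\ac{J,\ell}=\ac{J',\ell}.
\end{equation}

Now $y\perp z$, and $k_0(\eta)$ is regular over $k_0(y,z)$. So every automorphism of $\ac y$ fixing $y$ extends to one fixing $\eta$ and $\ac z$. It therefore preserves $J=\ac y\cap\ac{J',\ell}$. Thus each minimal source defines a closed subfield containing $k$. Let $j$ and $j'$ be those defined by $\rho$ and $\rho'$.

Let $j_1$ be defined by another minimal source, and choose $n$ so that this source comes from a path in $E_n$. The claim applied to that path gives $j'\subset j_1$, so $j'=j_1$. By \eqref{e:J}, generic paths in $E_n$ satisfy $\ac{s_j,\ell}=\ac{t_{j_1},\ell}$. The same holds with $j_1$ in place of $j$. Hence $j=j_1$.

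All minimal sources thus define the same field $k^\flat$, which is invariant by \eqref{e:J}. The claim gives (i). For (ii), take a conjugate $y'$ of $y$ over $\ac\rho$ with $y'\perp_\rho y$.
\end{proof}

\subsection{Rigid extensions}
Among the reachable pairs satisfying the inclusion of Lemma \ref{l:finite}(ii), call \emph{maximal} those for which $\dim(y'/y)$ is largest. For fixed $y$, the fields $\Cb(y'/y)$ with $(y,y')$ maximal contain $y_k$ and are permuted by the automorphisms fixing $y$. The algebraic closure of their compositum is therefore $\ac{y_{k^\sharp}}$ for a closed subfield $k^\sharp\supset k$.

Let $(y,y')$ be maximal and let $\eta$ be a free path from $y$ to $z$ with label $\ell\perp(y,y')$. By Lemma \ref{l:transport}, there is a free path with the same $\ell_k$ from $y'$ to some point $z'$. The pair $(z,z')$ is reachable, and Lemma \ref{l:inter} gives
\[
\ac z\cap\ac{z'}\subset\ac z\cap\ac{y_{k^\flat},\ell}=\ac{z_{k^\flat}}.
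\]
Moreover $\dim(z'/z)\ge\dim(z'/z,\ell)=\dim(y'/y)$. Hence $(z,z')$ is maximal and $\ell\perp(z,z')$. It follows that
\begin{equation}\label{e:push}
\Cb(z'/z)=\Cb(z'/y,\ell),\qquad\ac{\Cb(z'/z),\ell}=\ac{\Cb(y'/y),\ell}.
\end{equation}
Indeed, both sides of the last equality are the smallest algebraically closed field between $\ac\ell$ and $\ac{y,\ell}$ over which $\ac{y,\ell}$ and $\ac{y',\ell}$ are independent.

Given $\eta$, choose finitely many such points $y'_\nu$ for which the fields $\Cb(y'_\nu/y)$ generate $\ac{y_{k^\sharp}}$ up to algebraic closure. Comparing dimensions in \eqref{e:push}, we get
\begin{equation}\label{e:generate}
\ac{z_{k^\sharp}}=\ac{(\Cb(z'_\nu/z))_\nu}=\ac{(\Cb(z'_\nu/y,\ell))_\nu}.
\end{equation}
At most $m$ indices $\nu$ are needed.

\begin{lemma}\label{l:rigid}
The field $k^\sharp$ is invariant, and $k'/k$ is forward rigid for every invariant $k'$ with $k\subset k'\subset k^\sharp$.
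\end{lemma}

\begin{proof}
Invariance follows from \eqref{e:push} and \eqref{e:generate}. Let $z''$ be the end of another free path with the same $s$ and $\ell_k$ as $\eta$. The same points $z'_\nu$ can be used for this path, so \eqref{e:generate} gives $\ac{z''_{k^\sharp}}=\ac{z_{k^\sharp}}$. Hence $z''_{k'}\subset\ac z\cap\ac{z_{k'},\ell}=\ac{z_{k'}}$, and the reverse inclusion holds by symmetry.
\end{proof}

The next proof adapts the method of Segre sets and reflection identities from CR geometry \cite{ber}. Fields of definition are recovered from jets as in \cite{pz}.

\begin{lemma}\label{l:bounded}
Suppose that $k^\sharp\cap k^\flat=k$. Then every free path satisfies $t_{k^\sharp}\subset\ac{s,\beta}$ for a subfield $\beta\subset\ac{\ell_k}$ whose dimension is bounded in terms of $m$ only.
\end{lemma}

\begin{proof}
Keep the notation preceding \eqref{e:push}. By \eqref{e:generate}, it suffices to find such a field $\beta$ with $\Cb(z'/z)\subset\ac{y,\beta}$. The field $\ac y\cap\ac{y'}$ lies in both $\ac{y_{k^\flat}}$ and $\ac{y_{k^\sharp}}$, so it equals $\ac{y_k}$.

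Put $y^0=y$, $y^1=y'$, $c_0=\Cb(z'/z)$ and $c_1=\Cb(z/z')$. As $z\perp_{c_0}z'$, we have $c_1=\Cb(c_0/z')=\Cb(c_0/y^1,\ell)$. Symmetrically, $c_0=\Cb(c_1/y^0,\ell)$. Let $N=m+1$. For $1\le i<N$, choose a conjugate $(y^{i+1},c_{i+1})$ of $(y^{i-1},c_{i-1})$ over $\ac{y^i,\ell}$ that is independent of $y^0,\dots,y^{i-1}$ over this field. Then
\[
y^{i+1}\perp_{y^i}(\ell,y^0,\dots,y^{i-1}),\quad
\ac{y^i}\cap\ac{y^{i+1}}=\ac{y_k},\quad
c_i=\Cb(c_{i+1}/y^i,\ell).
\]
The field $L=\ac{y^0,\dots,y^N}$ is independent of $\ell$.

We have $\dim(y/y^i)=\dim(y/y^i,y^{i+1})\le\dim(y/y^{i+1})\le m$. So two consecutive terms $\dim(y/y^i)$ and $\dim(y/y^{i+1})$ are equal. For this $i$, the field $\Cb(y/y^i,y^{i+1})$ lies in $\ac{y^i}\cap\ac{y^{i+1}}$. Hence $\dim(y/y^i)=\dim(y/y_k)$, and therefore
\begin{equation}\label{e:far}
y\perp_{y_k}(y^N,\ell).
\end{equation}

Differentiate a transcendence basis of $c_N$ with respect to one of $\ac{y^N}$, keeping $\ell$ constant. Let $J_a\subset\ac{y^N,\ell}$ be the tuple of all its partial derivatives of order at most $a$, and put $L_a=\ac{L,J_a}$. Extend the $k_0$-derivations of $L$ to $\ac{L,\ell}$ by requiring that they kill $\ell$. By the chain rule, they map $L_a$ into $L_{a+1}$.

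We claim that $c_{i+1}\subset L_a$ implies $c_i\subset L_{a+2m}$. Let $w$ be a transcendence basis of $c_{i+1}$, ordered so that $w_1,\dots,w_r$ is a maximal subfamily algebraically independent over $\ac{y^i,\ell}$. The derivations of $L$ over $\ac{y^i}$ span those of $\ac{L,\ell}$ over $\ac{y^i,\ell}$. So they have linear combinations $D_1,\dots,D_r$, with coefficients in $L_{a+1}$, that are dual to $w_1,\dots,w_r$. The elements $D^\alpha w$ are the derivatives at $w$ of the parametrization of the locus of $w$ over $\ac{y^i,\ell}$ by its first $r$ coordinates. They lie in $L_{a+|\alpha|}$ and in $\ac{w,c_i}$, a field of dimension at most $2m$. Hence two consecutive fields $W_b=\ac{D^\alpha w:|\alpha|\le b}$ and $W_{b+1}$ coincide for some $b\le2m$. Then $W_b$ contains all the $D^\alpha w$, so the locus is defined over $W_b$. This proves the claim.

Thus $c_0\subset\ac{L,J}$, where $J=J_{2mN}$. As $L\perp\ell$ and $(c_0,J)\subset\ac{y,y^N,\ell}$, we get $c_0\subset\ac{y,y^N,J}$. By \eqref{e:far}, the field $\beta=\Cb(y,c_0/y^N,\ell)$ then lies in both $\ac{y_k,\ell}$ and $\ac{y^N,J}$. Its dimension is thus bounded in terms of $m$, and $c_0\subset\ac{y,\beta}$ by \eqref{e:cb}.
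\end{proof}

\subsection{Vector fields}

\begin{lemma}\label{l:vector}
Suppose that $k^\sharp\cap k^\flat=k$. Then either $k^\sharp/k$ is neutral, or there is an invariant field $k'\supsetneq k$ such that $k'/k$ is projective.
\end{lemma}

\begin{proof}
Choose a morphism of varieties modelling $k^\sharp/k$, and let $Z(y_k)$ denote its fibre above $y_k$, an irreducible complex variety. For a free path $\xi$, put $M=\ac{\ell_k}$, $\sigma=s_{k^\sharp}$ and $\theta=t_{k^\sharp}$. Let $\delta$ be a derivation of $M$ killing $s_k$ and $t_k$. It has unique extensions $\delta^s$ and $\delta^t$ to $\ac{M,\sigma}=\ac{M,\theta}$ that kill $\sigma$ and $\theta$ respectively. Put $v_\delta(\xi)=\delta^t-\delta^s$.

By rigidity, this $M$-derivation is unchanged when $\xi$ is replaced by a free path with the same $\ell_k$ and $\sigma$. In particular it commutes with the automorphisms fixing $M(\sigma)$, and so preserves $M(\sigma)$. It is thus a rational vector field on $Z(s_k)$, defined over $M$. By Lemma \ref{l:transport}, this vector field depends only on $\ell_k$ and $\delta$.

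Let $\g(\xi)$ be the complex span of the $v_\delta(\xi)$. The map $\delta\mapsto v_\delta(\xi)$ is $M$-linear, and it vanishes when $\delta$ kills the field $\beta$ of Lemma \ref{l:bounded}. So $\dim\g(\xi)$ is bounded. Call $\xi$ \emph{full} if this dimension is maximal.

Consider a product $\xi\eta$ of free paths with $\ell(\eta)\perp\xi$. The fields $M$ of the two factors are independent over $t(\xi)_k$, and they generate that of $\xi\eta$ up to algebraic closure. A derivation $\delta$ for one factor can therefore be extended by zero on the field of the other. For the first factor, this gives $\g(\xi)\subset\g(\xi\eta)$. For the second, it shows that $v_\delta(\eta)$ and $v_\delta(\xi\eta)$ \emph{correspond along $\xi$}: they have the same lift to the locus of $(\sigma,\theta)$ over $M$.

If $\eta$ is full, correspondence along $\xi$ is thus an isomorphism $\g(\eta)\to\g(\xi\eta)$. If $\xi$ is also full, then $\g(\xi\eta)=\g(\xi)$. One full path $\xi$ can be used for any two full paths $\eta$ with the same start $y$. So $\g(\eta)$ depends only on $y$. It is then defined over both $k_0(y)$ and $\ac{y_k,\ell(\eta)}$, hence over their intersection $k_0(y_k)$. By Galois descent, there is a finite-dimensional $k$-subspace $\g\subset\Der_k(k^\sharp)$ such that $\g(\eta)$ is the space $\g_y$ obtained by extending scalars along $y_k\colon k\to\C$.

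For each free path $\xi$, we now have $\g(\xi)\subset\g_s$, and correspondence along $\xi$ is an isomorphism $\g_t\to\g_s$. This isomorphism depends only on $\ell_k(\xi)$. Indeed, two paths with the same $\ell_k$ can be continued by full paths with the same $\ell_k$ (Lemma \ref{l:transport}), and the isomorphism is $v_\delta(\eta)\mapsto v_\delta(\xi\eta)$. Its matrix in a basis of $\g$ is fixed by all automorphisms fixing $\ell_k$, so it has entries in $M$.

Let $\iota$ be the Pl\"ucker point of the kernel of $k^\sharp\otimes_k\g\to\Der_k(k^\sharp)$. Thus $\iota(s)$ describes the elements of $\g_s$ that vanish at $\sigma$. They correspond to the elements of $\g_t$ that vanish at $\theta$. Hence the algebraic closure $k'$ of $k(\iota)$ in $F$ is invariant, and $k'/k$ is projective.

It remains to treat the case $k'=k$. The kernel is then spanned by elements of $\g$, so it is zero. In other words, no nonzero element of $\g_s$ vanishes at $\sigma$. Let $\xi$ be generic and let $D\colon\ac\xi\to\C$ be a derivation over $\ac{s,t}$. Write $D|_M=\sum a_i\delta_i$ with $a_i\in\C$ linearly independent over $M$. The vector field $\sum a_iv_{\delta_i}(\xi)$ vanishes at $\sigma$, so it is zero. Since the $v_{\delta_i}(\xi)$ are defined over $M$, they all vanish. Thus $\delta_i^s$ kills $\sigma$ and $\theta$. It also commutes with the partial derivatives over $M$ with respect to $\varphi(s)$, where $\varphi$ is a transcendence basis of $k^\sharp/k$. So it kills $\partial\varphi(t)/\partial\varphi(s)$. As $D=\sum a_i\delta_i^s$ on $\ac{M,\sigma}$, so does $D$. Hence this matrix has entries in $\ac{s,t}$.
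\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tower}]
It suffices to find a proper extension of $k$ of one of the three types. Consider the pairs of generic points with $y_k=y'_k$ and $y\perp_{y_k}y'$. They are all conjugate, and they satisfy $\ac y\ne\ac{y'}$. Such a pair cannot be reachable both forward and backward, since we would obtain two distinct paths with the same $(s,\ell,t)$. By symmetry, we may suppose that it is not reachable forward.

A maximal pair then satisfies $\Cb(y'/y)\ne\ac{y_k}$, so $k^\sharp\ne k$. If $k^\sharp\cap k^\flat\ne k$, this intersection is of type (a) by Lemmas \ref{l:finite} and \ref{l:rigid}. Otherwise, Lemmas \ref{l:rigid} and \ref{l:vector} give an extension of type (a) or (c).
\end{proof}

\section{Boundary conditions}\label{s:boundary}

Fix a tower as in Theorem \ref{t:tower}, one type for each of its steps, and a generic point $y\in Y$. Put $T=T_yY$, and let $\Omega_n\subset E_n$ be the smooth irreducible variety of paths with $s=t=y$.

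Call $\xi\in\Omega_n$ \emph{invertible} if $ds$ and $dt$ both map $\ker d\ell(\xi)$ isomorphically onto $T$. Such a path defines an element $dt\circ ds^{-1}$ of $\GL(T)$. Let $\Gamma_n$ be the set of these elements. It is nonempty for large $n$, because a product of two generic paths leading from $y$ back to $y$ is invertible. When nonempty, it is irreducible and constructible. Also $\Gamma_n\Gamma_{n'}\subset\Gamma_{n+n'}$.

Fix $n$ with $\dim\Gamma_n$ maximal, and an invertible path $\xi_0\in\Omega_n$ with associated element $g$. For every $g'\in\overline{\Gamma_n}$, maximality gives $g'\overline{\Gamma_n}=\overline{\Gamma_{2n}}=\overline{\Gamma_n}g'$. Hence $\overline{\Gamma_n}=Hg$, where $H$ is a connected algebraic group normalized by $g$. The product of two dense constructible subsets of $H$ is $H$, so
\begin{equation}\label{e:coset}
\Gamma_{jn}=Hg^j\qquad(j\ge2).
\end{equation}
Put $\Omega=\bigcup_{j\ge1}\Omega_{jn}$, and view $T$ as a module over the group generated by $H$ and $g$. For a submodule $W$ and $\xi\in\Omega$, let
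\[
R_W(\xi)=\{v\in\ker d\ell(\xi): ds(v)\in W,\ dt(v)\in W\}.
\]
For a subquotient $U=W/W'$, let $R_U(\xi)$ be the image of $R_W(\xi)$ in $U\oplus U$. We say that $U$ is \emph{forward} if no $R_U(\xi)$ contains a vector $(0,v)$ with $v\ne0$. It is \emph{backward} if none contains a vector $(v,0)$ with $v\neq0$.

\begin{lemma}\label{l:sign}
One always has $\dim R_W(\xi)=\dim W$. Every simple subquotient of $T$ is forward or backward.
\end{lemma}

\begin{proof}
The number $\dim R_W(\xi)-\dim W$ vanishes for invertible paths, so it is nonnegative by semicontinuity. It is at most $m$, and it is superadditive under products by Proposition \ref{p:paths}(iii). Hence it is zero. Consequently $R_U(\xi)$ has dimension $\dim U$ and depends regularly on $\xi\in\Omega_{jn}$.

Next, we cannot have $(0,v)\in R_U(\xi)$ and $(v,0)\in R_U(\eta)$ with $v\ne0$. Otherwise, let $W''$ be the preimage of $\C v$ in $W$. The vectors in $R_W(\xi)$ with $(ds,dt)\in W'\oplus W''$ form a space of dimension at least $\dim W''$. So do the vectors in $R_W(\eta)$ with $(ds,dt)\in W''\oplus W'$. Their fibre product over $W''$ has dimension at least $\dim W''$ and lies in $R_{W'}(\xi\eta)$, which is impossible.

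Let $U$ be simple. By Clifford's theorem, $H$ acts semisimply on $U$, so its image $\bar H$ in $\GL(U)$ is reductive. For $\xi\in\Omega_{jn}$, the space $R_U(\xi)$ is the limit at $\epsilon=0$ of the graph of $\gamma(\epsilon)g^j$, for some $\gamma\in\bar H(\C((\epsilon)))$. Iwahori's theorem \cite[Chapter 2, \S1]{git} gives $\gamma=\gamma_1\nu(\epsilon)\gamma_2$, where $\nu$ is a cocharacter and $\gamma_i\in\bar H(\C[[\epsilon]])$. Therefore $\{v:(0,v)\in R_U(\xi)\}$ is the sum of the negative weight spaces of a cocharacter of $\bar H$. Likewise, $\{v:(v,0)\in R_U(\eta)\}$ is the sum of the positive weight spaces of a cocharacter. Each of these spaces is stable under a Borel subgroup.

Suppose that both are nonzero. The first contains a highest weight vector of some irreducible $H$-submodule $U_1$. The modules $g^iU_1$, $i\ge2$, span $U$. So the second contains a highest weight vector of one of them, possibly for another Borel subgroup. Since Borel subgroups are conjugate, an element of $Hg^i$ sends the first vector to a multiple of the second. By \eqref{e:coset}, this element comes from a path $\zeta$. The paths $\xi\zeta$ and $\eta$ then contradict the second paragraph.
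\end{proof}

For an invariant field $k$, let $T^k\subset T$ be the common kernel of the differentials of the elements of $k$. By invariance and continuity, $T^k$ is a submodule.

\begin{lemma}\label{l:forward}
If $k'/k$ is of type {\rm(a)}, then every subquotient of $U=T^k/T^{k'}$ is forward.
\end{lemma}

\begin{proof}
It suffices to show that $U$ is forward. Indeed, $R_U(\xi)$ is then the graph of a linear map, which preserves all submodules by continuity. Let $\psi$ and $(\psi,\varphi)$ be transcendence bases of $k$ and $k'$, and let $r=\dim U$. Put
\[
\Pi=(\psi\circ s,\ell,\psi\circ t),\qquad\Phi=(\Pi,\varphi\circ s),\qquad\Psi=(\Phi,\varphi\circ t).
\]
By Lemma \ref{l:sign}, $\Pi$ and $\Psi$ have their generic ranks on a Zariski neighbourhood of $\Omega_{jn}$ in $E_{jn}$.

Suppose that $k'/k$ is neutral. On this neighbourhood, the image of $\ker d\Pi$ under $d(\varphi\circ s,\varphi\circ t)$ defines a morphism to the Grassmannian of $r$-planes in $\C^{2r}$, which extends $R_U$. Its generic value is algebraic over $(s,t)$, so its differential vanishes along the fibres of the smooth map $(s,t)$. Hence $R_U$ is constant on $\Omega_{jn}$ and is the graph of $g^j$.

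Suppose now that $k'/k$ is forward finite, and let $\xi\in\Omega_{jn}$. A small analytic neighbourhood of $\xi$ is mapped by $\Pi$ and $\Psi$ onto manifolds $Q$ and $Q'$, with $\dim Q'=\dim Q+r$. By forward finiteness, $\Psi$ is constant on each component through $\xi$ of the fibre of $\Phi$. So the projection $Q'\to Q\times\C^r$ that sends $\Psi$ to $\Phi$ is a finite germ. If its degree is $1$, it is biholomorphic. Then $\ker d\Phi(\xi)=\ker d\Psi(\xi)$, as required.

Otherwise, there are generic paths $\xi_1,\xi_2$ arbitrarily close to $\xi$ with the same $\Phi$ and different $\Psi$. They have the same $\ell_k$ and $s_{k'}$, because generators of $k$ and $k'$ are holomorphic functions of $\psi$ and $(\psi,\varphi)$ near $y$. Put $\theta_i=(\psi,\varphi)(t(\xi_i))$. By rigidity, the locus of $(\theta_1,\theta_2)$ has dimension $\dim k'$. It is not the diagonal, so it contains no generic point of the diagonal. Only finitely many such loci occur, since $\theta_2$ is one of the finitely many conjugates of $\theta_1$ over $k_0(\Phi(\xi_1))$. But $\theta_1$ and $\theta_2$ both tend to the generic point $(\psi,\varphi)(y)$, a contradiction.
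\end{proof}

Choose a composition series of $T$ refining the flag $(T^{k_i})$. Choose functions $f_1,\dots,f_m$ whose differentials at $y$ form a basis of $T^*$ adapted to this series. We take the first $\dim k_i$ of them to be complex linear combinations of elements of $k_i$. Each composition factor corresponds to a block of indices, and $g$ is block triangular.

By Lemma \ref{l:sign}, we can distribute the blocks between two sets $I_s$ and $I_t$, those in $I_s$ being forward and those in $I_t$ backward. By Lemma \ref{l:forward} and its backward counterpart, we can put in $I_s$ all blocks from steps of type (a), and in $I_t$ all blocks from steps of type (b). Define
\[
\Sigma=\big(\ell,\ (f_\alpha\circ s)_{\alpha\in I_s},\ (f_\alpha\circ t)_{\alpha\in I_t}\big).
\]
Its last $m$ components are called the \emph{boundary values}.

\begin{proposition}\label{p:etale}
The map $\Sigma$ is \'etale on $E_{jn}$ at every point of $\Omega_{jn}$.
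\end{proposition}

\begin{proof}
Source and target are smooth of the same dimension. Let $v\in\ker d\Sigma(\xi)$ lie in $R_W(\xi)$, where $W/W'$ is a factor of the series. If the block of this factor is in $I_s$, then $ds(v)\in W'$. As the factor is forward, $dt(v)\in W'$ too. The other case is symmetric. By induction, $v\in R_0(\xi)=0$.
\end{proof}

\section{Reduction to finite fields}\label{s:reduction}

\begin{proof}[Proof of Theorem \ref{t:reduction}]
After shrinking $Y$, choose smooth $k_0$-models $Y_i$ of the $k_i$, with smooth morphisms $Y=Y_h\to\dots\to Y_0$. We may assume that $f_1,\dots,f_{\dim k_i}$ are regular on $Y_i$. For each step of type (c), we may assume that $\iota$ defines a quasi-finite morphism $Y_i\to Y_{i-1}\times\mathbb P^N$. Write $\xi_0=(a,x,b)$.

Choose a finitely generated ring $R\subset\C$, smooth over $\Z[1/2]$, over which $X,\mu,u,A,B,Y_i,f_\alpha,\xi_0$ and the maps between them are defined. We require the following finitely many conditions over $R$:
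\begin{itemize}
\item $X$, the $Y_i$, and the maps $A\to Y$, $B\to Y$, $Y\to Y_i$ are smooth, and $X$ has geometrically irreducible fibres;
\item $B\times_YA\to\tau_{\kappa-1}^{-1}(u)$ is \'etale, and $\tau_{\kappa-1}$ is smooth along its image;
\item $(s,\ell)$ and $(t,\ell)$ are \'etale along $\xi_0$;
\item $(f_1,\dots,f_{\dim k_i})$ is \'etale on $Y_i$ along the image of $y$.
\end{itemize}

Let $R\to\F_q$ be a homomorphism, and let $\OO$ be the ring of Witt vectors of $\F_q$. Lifting \'etale coordinates of $R$ to algebraically independent elements of $\OO$, we lift this homomorphism to an embedding $R\to\OO$. We then embed $\OO$ in $\C$ over $R$, so that $\OO$-points become complex points. We call a point \emph{very general} if it is generic over the countable field $\ac R$.

\smallskip\noindent\emph{Step 1: \'etaleness modulo $p$.}
We claim that, for every $j$, the map $\Sigma$ is \'etale over $\OO$ along $\{a\}\times X^{jn-\kappa}\times\{b\}$. Its Jacobian determinant is a section of a line bundle on $X_\OO^{jn-\kappa}$. By Proposition \ref{p:etale}, it has no zero on the generic fibre. Its zero set has pure codimension $1$, so it is either empty or the whole irreducible special fibre. It thus suffices to test the reduction of $\xi_0^j$.

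At that point, Proposition \ref{p:paths}(iii) remains valid by our choice of $R$. So $\ker d\ell$ is the graph of the reduction of $g^j$. This matrix is invertible and block triangular. As in Proposition \ref{p:etale}, we get $\ker d\Sigma=0$.

\smallskip\noindent\emph{Step 2: lifting.}
Suppose that the automaton over $\F_q$ is not pre-injective. There are then two distinct words over $X(\F_q)$ with the same label and the same extreme letters. Juxtapose $\nu$ words chosen among these two, and append a fixed word to reach a length of the form $jn-\kappa$. This gives $2^\nu$ distinct $\F_q$-points of $\{a\}\times X^{jn-\kappa}\times\{b\}$ with the same image under $\Sigma$.

By Step 1, $\Sigma$ maps the residue polydisc of each of these points isomorphically onto one polydisc $\mathbb D$ of $\OO$-points. Let $\xi_\varepsilon\colon\mathbb D\to E_{jn}(\OO)$ be the $2^\nu$ inverse maps. They are given by power series over $\OO$. Since power series form a domain, the Zariski closure over $\ac R$ of the set of tuples $(\xi_\varepsilon(w))_\varepsilon$ is irreducible. It is generically finite over the target of $\Sigma$. Hence each very general $w\in\mathbb D$ gives a generic point of it. In particular, an algebraic relation over $\ac R$ that holds at one very general $w$ holds on all of $\mathbb D$.

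Fix a very general $w$. The paths $\xi_\varepsilon(w)$ are generic and pairwise distinct, and they have the same label and boundary values. Consider a class of these paths having the same $\ell_{k_{i-1}}$. We shall show that $\ell_{k_i}$ takes at most $c$ values on this class, with $c$ independent of $\nu$. As $\ell_{k_h}$ determines the path, this gives $2^\nu\le c^h$ for all $\nu$, the desired contradiction. Let $\sigma$ and $\theta$ denote the images of $s$ and $t$ in $Y_i$.

\smallskip\noindent\emph{Step 3: type \textup{(c)}.}
Put $r=\dim k_i-\dim k_{i-1}$. The pairs $(\sigma,\theta)$ from our class lie in the subvariety $Z\subset Y_i\times Y_i$ defined by prescribing the images in $Y_{i-1}$ and imposing $\iota(\sigma)=P\iota(\theta)$, for one matrix $P$. It has dimension at most $r$ and is defined over $\ac{\ell_{k_{i-1}}}$.

By a dimension count, $\ac{R,\ell_{k_{i-1}}}$ is algebraic over $\ac R$, $\ell$ and the first $\dim k_{i-1}$ boundary values. So the next $r$ boundary values are algebraically independent over this field. Only finitely many points of $Z$ can therefore have these values. The finite sets obtained in this way are fibres of one morphism of finite type, independent of $\nu$. Their cardinalities are thus bounded.

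\smallskip\noindent\emph{Step 4: types \textup{(a)} and \textup{(b)}.}
By symmetry we treat type (a). The functions $f_\alpha-f_\alpha(y)$, $\alpha\le\dim k_i$, are coordinates on the residue polydisc of the image of $y$ in $Y_i$. The indices of the $i$th step lie in $I_s$, so all paths of the class have the same $\sigma$. By rigidity, their points $\theta_\varepsilon$ are interalgebraic over $k_0$. These algebraic relations hold on all of $\mathbb D$.

The map $E_{jn}\to Y_i$ given by $\theta$ is smooth over $\OO$. So the coordinates of $\theta_\varepsilon$ are part of a coordinate system on $\mathbb D$. The derivatives of $\theta_{\varepsilon'}$ with respect to the other coordinates vanish. Hence $\theta_{\varepsilon'}=\lambda_{\varepsilon'\varepsilon}(\theta_\varepsilon)$ on $\mathbb D$, for power series $\lambda_{\varepsilon'\varepsilon}$ over $\OO$, and
\[
\lambda_{\varepsilon''\varepsilon'}\circ\lambda_{\varepsilon'\varepsilon}=\lambda_{\varepsilon''\varepsilon}.
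\]
After dividing the coordinates by $p$, these maps become restricted power series whose reductions modulo $p$ are invertible affine maps. The affine group of $\F_q^{\dim k_i}$ is finite. It is therefore enough to prove that $\theta_{\varepsilon'}(w)=\theta_\varepsilon(w)$ whenever $\lambda=\lambda_{\varepsilon'\varepsilon}$ reduces to the identity. By Lemma \ref{l:padic}, we only need to show that $\theta_\varepsilon(w)$ is periodic under $\lambda$.

Write $\xi,\xi',\theta,\theta'$ for the values of $\xi_\varepsilon,\xi_{\varepsilon'},\theta_\varepsilon,\theta_{\varepsilon'}$ at $w$. Consider the generic paths in $E_{jn}$ with the same $\ell_{k_{i-1}}$ and $s_{k_i}$ as $\xi$, and let $\Theta$ be the set of images of their ends in $Y_i$. It is finite because $k_i$ is invariant.

Let $\theta^*\in\Theta$ be a very general point of the residue polydisc, coming from a path $\eta$. Then $\theta^*=\theta_\varepsilon(w^*)$ for some very general $w^*\in\mathbb D$. So $(\theta^*,\lambda(\theta^*))$ is conjugate to $(\theta,\theta')$, and $\lambda(\theta^*)$ is very general. Now $k_0(\xi)$ is regular over $k_0(\theta)$, while $\theta'$ is algebraic over $k_0(\theta)$. Hence some automorphism sends $\xi$ to $\eta$ and $\theta'$ to $\lambda(\theta^*)$. The image of $\xi'$ under this automorphism shows that $\lambda(\theta^*)\in\Theta$. Thus the forward orbit of $\theta$ under the bijection $\lambda$ is finite, and $\theta$ is periodic. This completes the proof.
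\end{proof}

\section{The Myhill property}\label{s:myhill}

\begin{proof}[Proof of Corollary \ref{c:balance}]
When $r$ divides $n$, smoothness is Proposition \ref{p:smooth} for the alphabet $X^r$. The general case follows by projection.

Let $Z$ be the fibre above a word $z\in X^n$. The conclusion of Theorem \ref{t:reduction} persists when $R$ is enlarged. So we may assume that $z$ is defined over $R$, and that the model of $Z$ is empty if $Z$ is. For every homomorphism $R\to\F_q$, the reduced automaton is surjective by Myhill's theorem. By \cite[Theorem 5.4]{hedlund}, every word then has exactly $|X(\F_q)|^r$ preimages. Thus $|Z(\F_q)|=|X^r(\F_q)|>0$, and $Z$ is nonempty.

By a theorem of Katz \cite[Theorem 6.1.2]{katz}, two varieties whose models have the same number of points for every $R\to\F_q$ have the same Hodge--Deligne polynomial. Its leading coefficient counts the components of maximal dimension. As $Z$ is equidimensional, it is irreducible.
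\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The map $\tau$ is a product of copies of its restriction to the subgroup generated by a memory set, and this restriction is pre-injective. We may therefore assume that $G$ is virtually cyclic. If $G$ is finite, $\tau$ is an injective endomorphism of the variety $X^G$, and the Ax--Grothendieck theorem applies. Otherwise $G$ contains $\Z$ as a subgroup of finite index. Replacing $X$ by a power, we may assume that $G=\Z$ and that $\{0,1\}$ is a memory set.

The variety $X$ and the map $\mu$ are defined over a countable algebraically closed field, which embeds in $\C$. Injectivity and surjectivity of a morphism are unaffected by extensions of algebraically closed fields. So Corollary \ref{c:balance} shows that every $\tau_n$ is surjective over $K$.

Let $z\in X^\Z$, and let $Z_n\subset X^{[-n,n]}$ be the nonempty closed set of words with label $z|_{[-n,n-1]}$. Fix a finite affine open cover of $X$. By K\"onig's lemma, there is a sequence $(U_i)_{i\in\Z}$ of members of this cover such that all the sets $Z_n\cap\prod_{|i|\le n}U_i$ are nonempty. They form a projective sequence of affine algebraic sets. By Theorem \ref{t:limit}, its limit contains a configuration $x$, and $\tau(x)=z$.
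\end{proof}

The next two examples show that irreducibility and the characteristic $0$ hypothesis are needed, even for $G=\Z$ and smooth affine alphabets.

\begin{example}\label{ex:red}
Let $X=\C\times\{0,1\}$ and
\[
\tau(x,e)(i)=(x(i+1)-3x(i)+e(i),\,0).
\]
This automaton is not surjective. Suppose that $(x,e)$ and $(x',e')$ agree outside a finite set and have the same image. A telescoping sum gives $\sum_i3^{-i}(e(i)-e'(i))=0$. This forces $e=e'$, and then $x=x'$. So $\tau$ is pre-injective.
\end{example}

\begin{example}\label{ex:p}
Let $K$ have characteristic $p>0$, and let $c\in K$ be transcendental over $\F_p$. The surface $W=\{(t,u,v):tv=u^p-u\}$ is smooth and irreducible. Its endomorphism
\[
f(t,u,v)=(t,\,tv,\,t^{p-1}v^p-v)
\]
misses $(0,1,0)$. Two points with the same image have the same $(t,v)$, so their $u$-coordinates differ by an element of $\F_p$. With alphabet $X=W\times K$, put
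\[
\tau(w,x)(i)=\big(f(w(i)),\ x(i+1)-cx(i)+u(w(i))\big).
\]
This automaton is not surjective. It is pre-injective by the same telescoping argument, since the powers of $c$ are linearly independent over $\F_p$.
\end{example}

\begin{questions}
The following cases are not covered by our arguments.
\begin{enumerate}[(Q1)]
\item Does Theorem \ref{t:main} hold for singular irreducible alphabets?
\item Does it hold for $G=\Z^2$, or for all amenable groups?
\end{enumerate}
\end{questions}

\end{document}
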